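\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,times}
\begin{document}

\title{Complete self-consistent characterization of light statistics and detector response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the photoelectron statistics of an unknown light field and the single-photoelectron response of an unknown linear detector are both uniquely determined by the pulse-height spectra taken at two uncalibrated attenuations and in the dark. Gain fluctuations and electronic noise can have any distribution, and no peak needs to be resolved. The inversion is explicit. For a finite number of shots we prove error bounds, in the microscopic and mesoscopic regimes, for the count distribution at an effective efficiency fixed by the data.
\end{abstract}
\maketitle

\section{Introduction}

The pulse-height spectrum of a detector with internal gain combines the fluctuations of the light with those of the amplification. Usually one of the two is known in advance: a known source calibrates the detector, or a calibrated detector measures the source.

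Bondani, Allevi, Agliati and Andreoni \cite{bondani} showed that the calibration can be performed on the very light under investigation. The Fano factor of the output voltage, measured at several attenuations, gives a conversion coefficient, and rebinning the voltages gives the photoelectron distribution. Their method assumes that the spread of the single-photoelectron response is negligible, so that the detector is described by one number.

In this paper we remove that assumption. We prove that two attenuations and a dark measurement determine the whole photoelectron distribution, the whole single-photoelectron response and the ratio of the attenuations. The only condition on the light is a finite, nonzero mean photon number. One attenuation is not enough.

The method also works with a finite number $N$ of shots. Under exponential tail conditions, each normalized correlation function $g^{(k)}$ is obtained with an error of order $N^{-1/2}$. For a class of fields that includes coherent and Fock states, the entire count distribution at an effective efficiency is obtained with error $N^{-1/2}\exp(C\ln N/\ln\ln N)$. We prove that a factor of this form is in general unavoidable even with a calibrated detector. For mesoscopic multimode fields the number of shots required grows at most linearly with the intensity.

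The closest techniques restrict either the detector or the light. The extensions of Ref.~\cite{bondani} keep a narrow response \cite{asl,andreoni} or add a parametric model of dark counts and cross-talk \cite{ramilli}. The bias that a broad response causes in mean--variance calibrations was recently analyzed in Ref.~\cite{matava}, where simulations or further measurements are proposed to estimate it. Calibrations that allow an arbitrary response \cite{saldanha,takahashi,kalousis} need Poissonian light. Their statistical counterpart, decompounding, needs the law of the number of summands to be Poissonian or otherwise known \cite{buchmann,bogsted,belomestny}. Detector tomography needs known probe states \cite{lundeen}, and ON/OFF reconstruction needs many calibrated efficiencies \cite{zambra}. To our knowledge, the case in which both distributions are arbitrary and unknown has not been solved.

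Our main tool is Koenigs' solution of Schr\"oder's functional equation \cite{koenigs}. The same equation is used to recover the response curve of a camera from two exposures \cite{mann,grossberg}. Here we find it in the Laplace transforms of the spectra. Section~\ref{sec:teo} derives the exact inversion, Section~\ref{sec:exp} specifies the data it requires, and Section~\ref{sec:analysis} gives the procedure for finite samples with its error bounds. The work is theoretical and reports no measurements or simulations.

\section{Theory}\label{sec:teo}

As in Ref.~\cite{bondani}, we describe the detector as a Bernoullian loss, with quantum efficiency $\eta$, followed by amplification. Let $P_{el}(m)$ be the distribution of the photoelectrons, $G(\zeta)=\sum_m P_{el}(m)\zeta^m$ its generating function and $\bar m=\eta\bar n$ its mean, with $0<\bar m<\infty$. A filter of transmittance $t$ turns $G(\zeta)$ into $G(1-t+t\zeta)$. The output voltage is
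\begin{equation}
 v=z+S\ ,\qquad S=x_1+\dots+x_m\ ,\label{eq:model}
\end{equation}
where $z$ is the noise and the $x_j$ are copies of the single-photoelectron response $x>0$. A photoelectron that gives no output at all is counted as a loss. By linearity we mean that $m$, $z$ and the $x_j$ are independent, and that the distributions of $x$ and $z$ do not depend on $t$. These distributions are otherwise arbitrary. Dark counts can be included in $z$, and cross-talk triggered independently by each photoelectron in $x$. The model of Ref.~\cite{bondani} is the case of constant $x$.

We introduce the functions
\begin{equation}
 h(y)=1-G(1-y/\bar m)\ ,\qquad w(s)=\bar m\left(1-\langle e^{-sx}\rangle\right).\label{eq:hw}
\end{equation}
Averaging first over the $x_j$ and then over $m$ gives
\begin{equation}
 A_t(s)\equiv 1-\langle e^{-sS}\rangle_t=h\big(t\,w(s)\big)\ .\label{eq:A}
\end{equation}
The function $A_t$ is fixed by the spectrum at transmittance $t$ and the dark spectrum ($t=0$). Indeed, with $M_t(s)=\langle e^{-sv}\rangle_t$ we have $A_t=1-M_t/M_0$ wherever $M_0$ exists and is nonzero. Whatever the noise, this includes a segment of the imaginary axis around the origin. Since $S\ge0$, $A_t$ is analytic for $\mathrm{Re}\,s>0$ and continuous up to that axis. Two such functions that agree on the segment coincide, by the reflection principle applied to their difference.

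A single $A_t$ does not identify the light. For example, $\langle e^{-sS}\rangle=(1+s)/(1+2s)$ is produced by each of the following: single-mode thermal light with $\bar m=1$ and an exponential response of mean 1; coherent light with $\bar m=\ln2$ and a response of density $(e^{-x/2}-e^{-x})/(x\ln2)$; a single photon with $\eta=1/2$ and an exponential response of mean 2. These fields have $g^{(2)}=2$, 1 and 0 and exactly the same spectrum.

We therefore consider two settings, $t=1$ and $t=\tau$, where $0<\tau<1$ is unknown. The function $h$ is continuous and strictly increasing on $[0,\bar m]$, and $h(y)/y\to G'(1)/\bar m=1$ for $y\to0$. Because $x>0$, $w$ increases continuously and strictly from 0 to $\bar m$ as $s$ goes from 0 to $\infty$. Thus $A_1$ maps $[0,\infty]$ one-to-one onto $[0,A_1(\infty)]$, and plotting $A_\tau(s)$ against $A_1(s)$ gives the graph of a function $T=A_\tau\circ A_1^{-1}$. By Eq.~(\ref{eq:A}),
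\begin{equation}
 T\big(h(y)\big)=h(\tau y)\ ,\qquad 0\le y\le\bar m\ .\label{eq:schroeder}
\end{equation}
This is Schr\"oder's equation, and the detector response has disappeared from it. The $n$-th iterate of $T$ satisfies $T^{n}(h(y))=h(\tau^ny)$, and $h(\tau^ny)/\tau^n\to y$. Hence
\begin{equation}
 \tau=\lim_{u\to0}\frac{T(u)}{u}\ ,\qquad h^{-1}(u)=\lim_{n\to\infty}\frac{T^{n}(u)}{\tau^{n}}\ .\label{eq:koenigs}
\end{equation}
With $h$ known, Eqs.~(\ref{eq:hw}) and (\ref{eq:A}) give
\begin{equation}
 \bar m=h^{-1}\big(A_1(\infty)\big),\quad
 G(\zeta)=1-h\big(\bar m(1-\zeta)\big),\quad
 \langle e^{-sx}\rangle=1-\frac{h^{-1}(A_1(s))}{\bar m}\label{eq:inversion}
\end{equation}
for $0\le\zeta\le1$ and $s\ge0$. A generating function and a Laplace transform on these intervals determine their distributions. We have thus proved our main result.

\emph{For any light with $0<\bar m<\infty$ and any detector obeying Eq.~(\ref{eq:model}), the spectra at two different nonzero transmittances and in the dark uniquely determine $P_{el}$, the distribution of $x$ and the ratio $\tau$, through Eqs.~(\ref{eq:koenigs}) and (\ref{eq:inversion}). The number of illuminated spectra cannot be reduced.}

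The curve $T$ takes over the role of the straight Fano-factor plot of Ref.~\cite{bondani}. It is $T(u)=1-(1-u)^\tau$ for coherent light and $T(u)=1-[1-\tau+\tau(1-u)^{-1/\mu}]^{-\mu}$ for thermal light with $\mu$ equally populated modes. Very different fields can share the slope of the Fano-factor plot. Two fields share $T$ near the origin only if they share $h$ there, that is, only if their photon-number distributions are related by a loss.

When the moments are finite, the inversion can be carried out order by order. The functions $g^{(k)}=\langle m(m-1)\cdots(m-k+1)\rangle/\bar m^k$ are the same for photons and photoelectrons. We define coefficients $\gamma_k$ and $\nu_k$ by the expansions
\begin{equation}
 1-h(-y)=\sum_{k\ge0}g^{(k)}\frac{y^k}{k!}=\exp\sum_{k\ge1}\gamma_k\frac{y^k}{k!}\ ,\qquad
 -w(-s)=\sum_{k\ge1}\nu_k\frac{s^k}{k!}\ ,\label{eq:series}
\end{equation}
so that $\gamma_1=1$, $\gamma_2=g^{(2)}-1$ and $\nu_k=\bar m\langle x^k\rangle$. Let $\kappa_k(t)$ be the $k$-th cumulant of $v$ minus its value in the dark. Expanding $\ln(1-A_t)$ gives $\kappa_1(t)=t\nu_1$, which fixes $\nu_1$ and $\tau$, and for $k\ge2$
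\begin{equation}
 \Delta_k(t)\equiv\kappa_k(t)-\sum_{j=2}^{k-1}t^j\gamma_jB_{k,j}=t\,\nu_k+t^k\gamma_k\nu_1^k\ .\label{eq:cumul}
\end{equation}
Here the Bell polynomial $B_{k,j}$ is the coefficient of $s^k/k!$ in $(\sum_i\nu_is^i/i!)^j/j!$. The sum contains only $\gamma_j$ and $\nu_j$ with $j<k$, so we obtain the recursion
\begin{equation}
 \gamma_k=\frac{\tau\Delta_k(1)-\Delta_k(\tau)}{(\tau-\tau^k)\,\nu_1^k}\ ,\qquad
 \nu_k=\frac{\Delta_k(\tau)-\tau^k\Delta_k(1)}{\tau-\tau^k}\ .\label{eq:rec}
\end{equation}
For $k=2$, Eq.~(\ref{eq:cumul}) reads $\kappa_2/\kappa_1=\gamma_2\kappa_1+\alpha$. This is the relation of Ref.~\cite{bondani}, with intercept $\alpha=\nu_2/\nu_1=F_x\langle x\rangle$, where $F_x=\langle x^2\rangle/\langle x\rangle^2$ is the excess noise factor. This correction is known \cite{ramilli,matava}, and the third order was used in Ref.~\cite{ramilli} within a model of cross-talk.

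Although $\bar m$ is fixed by Eq.~(\ref{eq:inversion}), it is not one of the outputs of Eq.~(\ref{eq:rec}). It is therefore useful to consider the distributions $P_\lambda$ generated by
\begin{equation}
 G_\lambda(\zeta)=1-h\big(\lambda(1-\zeta)\big)=G(1-\lambda/\bar m+\lambda\zeta/\bar m)\ .\label{eq:Plambda}
\end{equation}
For $\lambda\le\bar m$, $P_\lambda$ has mean $\lambda$ and is exactly what a noiseless photon counter of efficiency $\eta\lambda/\bar m$ would record. In particular $P_{\bar m}=P_{el}$. The first $2J$ cumulants supply an admissible value of $\lambda$ through a classical extremal problem of moment theory \cite{akhiezer}:
\begin{equation}
 \lambda_J\equiv\max_{a_1,\dots,a_J}\Big[2\sum_{i}a_i\nu_i-\sum_{i,j}a_ia_j\nu_{i+j}\Big]
 =\bar m-\bar m\min_{a_1,\dots,a_J}\Big\langle\Big(1-\sum_{i=1}^Ja_ix^i\Big)^2\Big\rangle\ .\label{eq:ladder}
\end{equation}
The second form shows that $\lambda_1\le\lambda_2\le\dots\le\bar m$. If $x$ takes at least $J$ values, as we assume whenever $J$ is fixed, the matrix $H_{ij}=\nu_{i+j}$ is positive definite and $\lambda_J=\sum_{i,j}\nu_i(H^{-1})_{ij}\nu_j$.

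If $x$ has a finite exponential moment, then $\lambda_J\to\bar m$. To see this, let $f(x)$ have finite mean square and be orthogonal to $x,x^2,\dots$. The function $\langle xf(x)e^{isx}\rangle$ is analytic in a strip around the real axis and vanishes at $s=0$ with all its derivatives. Hence $xf(x)=0$, and so $f(x)=0$, almost surely. The powers $x,x^2,\dots$ are therefore complete, and the minimum in Eq.~(\ref{eq:ladder}) tends to zero.

The first term of the sequence, $\lambda_1=\nu_1/\alpha=\bar m/F_x$, is the mean value that the method of Ref.~\cite{bondani} would return. By Eq.~(\ref{eq:cumul}), the rescaled signal $S/\alpha$ used there has the same mean and variance as $P_{\lambda_1}$, but its third cumulant is larger by
\begin{equation}
 \lambda_1\left(\frac{\langle x\rangle\langle x^3\rangle}{\langle x^2\rangle^2}-1\right).\label{eq:bias}
\end{equation}
By the Cauchy--Schwarz inequality this systematic error vanishes only for constant $x$. Equation~(\ref{eq:rec}) removes it, together with its analogues at all orders.

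\section{Experimental scheme}\label{sec:exp}

The apparatus required is that of Ref.~\cite{bondani}: a neutral filter, a linear detector and a digitizer. Three runs of $N$ independent shots are recorded, one without the filter, one with it and one in the dark. Source and detector must be stable over the three runs. A further filter provides a check of linearity, because Eq.~(\ref{eq:A}) predicts its whole spectrum once $t$ is read from the mean voltage.

We denote by a hat any quantity calculated from the sample distributions. From now on we assume that $m$, $x$ and $|z|$ each have a finite exponential moment, so that $\langle e^{s_0|v|}\rangle_t<\infty$ for some $s_0>0$. We fix a probability of failure $p\in(0,1)$ and set
\begin{equation}
 \varepsilon=(pN)^{-1/2}\ .
\end{equation}
The letters $C$ and $R\ge1$ denote constants that may change from line to line. They can depend on the light, the detector and $\tau$, but not on $N$ or $p$. The upper bounds below hold with probability at least $1-p$, provided $\varepsilon$ is smaller than a constant of the same kind.

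We first bound the error on the raw data. On the circle $|s|=s_0/2$ the mean square of $|\hat M_t-M_t|$ is at most $\langle e^{s_0|v|}\rangle_t/N$. By Cauchy's formula, the maximum of $|\hat M_t-M_t|$ in $|s|\le s_0/4$ is at most twice its average on that circle. Markov's inequality then bounds this maximum by $C\varepsilon$ for the three runs together. Choosing $r\le s_0/4$ such that $|M_0|\ge1/2$ for $|s|\le r$, we obtain for $\hat A_t=1-\hat M_t/\hat M_0$
\begin{equation}
 \max_{|s|\le r}|\hat A_t(s)-A_t(s)|\le\delta\equiv C\varepsilon\ ,\qquad t=1,\tau\ .\label{eq:raw}
\end{equation}
Note that $\hat A_t(0)=0$ exactly.

\section{Results and analysis}\label{sec:analysis}

The data are processed as follows: 1) evaluate the sample cumulants and subtract the dark values; 2) obtain $\hat\nu_1$ and $\hat\tau$ from the means; 3) apply Eqs.~(\ref{eq:rec}) and (\ref{eq:series}) to obtain $\hat\nu_k$ and $\hat g^{(k)}$; 4) calculate $\hat\lambda_J$; 5) build the count distribution from the first $K$ orders, as specified below. We measure its error by $\|\hat P-P\|=\sum_m|\hat P(m)-P(m)|$. Written for a power series, the same symbol means the sum of the moduli of its coefficients, and it is submultiplicative.

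We begin by controlling the growth of the errors along the recursion. Consider all pairs $\tilde A_1,\tilde A_\tau$ that are analytic in $|s|\le r$, vanish at the origin and differ from $A_1,A_\tau$ by at most $\delta_0$. For a small enough constant $\delta_0$, Cauchy's estimate gives $|\tilde A_1'(0)|\ge\nu_1/2$, and $\tilde\tau=\tilde A_\tau'(0)/\tilde A_1'(0)$ obeys $\tau/2\le|\tilde\tau|\le(1+\tau)/2$.

Call a family of functions \emph{uniform} if they are analytic with a common bound in a common disc around the origin, vanish at the origin, and have derivatives there bounded away from zero. Such functions obey $|f(s)-f'(0)s|\le C|s|^2$ in a smaller common disc. Compositions of uniform families are thus uniform. So are their inverses, because by Rouch\'e's theorem $f(s)=y$ has exactly one root in a fixed small disc for each $y$ in another fixed disc.

It follows that the functions $\tilde T=\tilde A_\tau\circ\tilde A_1^{-1}$ are uniform, and that in a fixed disc $|\tilde T(u)|\le\theta_0|u|$ with $\theta_0<1$. With $u_n=\tilde T^n(u)$, we set
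\begin{equation}
 \psi(u)=\lim_{n\to\infty}\frac{u_n}{\tilde\tau^n}=u\prod_{n\ge0}\frac{\tilde T(u_n)}{\tilde\tau u_n}\ .
\end{equation}
The $n$-th factor differs from 1 by at most $C\theta_0^n|u|$, so the product converges and the functions $\psi$ are uniform. They satisfy $\psi'(0)=1$ and $\psi\circ\tilde T=\tilde\tau\psi$. Hence $\tilde h=\psi^{-1}$ and $\tilde w=\psi\circ\tilde A_1$ are uniform, and
\begin{equation}
 \tilde A_1=\tilde h(\tilde w)\ ,\qquad \tilde A_\tau=\tilde h(\tilde\tau\tilde w)\ ,\qquad \tilde h'(0)=1\ .
\end{equation}
Only these relations were used to derive Eq.~(\ref{eq:rec}). Applied to $\tilde A_1,\tilde A_\tau$, the recursion therefore returns the derivatives of $\tilde h$ and $\tilde w$ at the origin, up to signs. Cauchy's estimate gives $|\tilde g^{(k)}|,|\tilde\nu_k|\le Ck!R^k$.

Now take $\tilde A_t=A_t+\xi(\delta_0/\delta)(\hat A_t-A_t)$ with complex $|\xi|\le1$, which is allowed by Eq.~(\ref{eq:raw}). The denominators in Eq.~(\ref{eq:rec}) do not vanish, so $\tilde g^{(k)}$ and $\tilde\nu_k$ are analytic in $\xi$. They take the true values at $\xi=0$ and the estimated values at $\xi=\delta/\delta_0$. Schwarz's lemma gives
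\begin{equation}
 |\hat g^{(k)}-g^{(k)}|\le C\varepsilon\,k!R^k\ ,\qquad|\hat\nu_k-\nu_k|\le C\varepsilon\,k!R^k\label{eq:stab}
\end{equation}
\emph{simultaneously for all $k$}, with constants independent of $k$. In particular $|\hat\lambda_J-\lambda_J|\le C\varepsilon$ for fixed $J$.

The first class of fields we examine is defined by $g^{(k)}\le D^k$ for some $D$ and all $k$. It contains coherent light, all mixtures of coherent states of bounded intensity and all states of bounded photon number. We define $\hat P_\lambda$ by
\begin{equation}
 \sum_m\hat P_\lambda(m)\zeta^m=\sum_{k=0}^K\hat g^{(k)}\frac{\lambda^k}{k!}(\zeta-1)^k\ .\label{eq:est}
\end{equation}
Here $G$ is entire, so Eq.~(\ref{eq:Plambda}) defines a summable sequence $P_\lambda$ for $\lambda>\bar m$ too. Since $\|(\zeta-1)^k\|=2^k$, for all $0\le\lambda\le2\bar m$ we have
\begin{equation}
 \|\hat P_\lambda-P_\lambda\|\le C\varepsilon\sum_{k\le K}(4\bar mR)^k+\sum_{k>K}\frac{(4\bar mD)^k}{k!}\ .
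\end{equation}
The same series gives $\|P_\lambda-P_{\lambda'}\|\le C|\lambda-\lambda'|$ in this range. We choose $K=\lceil\ln N/\ln\ln N\rceil$, which requires no knowledge of the light or of the detector. Then $K!=N^{1-o(1)}$, the second sum is $N^{-1+o(1)}$, and
\begin{equation}
 \|\hat P_{\hat\lambda_J}-P_{\lambda_J}\|\le\frac{1}{\sqrt{pN}}\exp\left(\frac{C\ln N}{\ln\ln N}\right).\label{eq:upper}
\end{equation}
For a given detector and given $\tau$, $\bar m$, $D$ and $J$, one constant serves for the whole class. Indeed, the light entered the bounds only through $\bar m$, $D$ and $\langle e^{s_0S}\rangle\le\exp[D\bar m(\langle e^{s_0x}\rangle-1)]$.

To see how much is lost by not knowing the detector, we use the standard two-hypothesis argument \cite{tsybakov}. Take a known detector with $\eta=1$, no noise and an exponential response of mean 1. Let the $3N$ shots be taken at any preassigned, known transmittances. We compare two fields,
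\begin{equation}
 G(\zeta)=e^{\zeta-1}\ ,\qquad G^*(\zeta)=e^{\zeta-1}+a(1-\zeta)^K\ ,
\end{equation}
where now $K$ is the largest integer with $K!\le\sqrt N$, $a=[12e(K+1)N]^{-1/2}$, and $N\ge4$. As $aK!<1/e$ and $K\ge2$, $G^*$ generates a probability distribution. Both fields have $\bar m=1$ and belong to the class with $D=2$.

The Laguerre polynomials $L_j$ are orthonormal with weight $e^{-v}$ and satisfy $L_j(0)=1$. The minimum in Eq.~(\ref{eq:ladder}) is thus $1/(J+1)$, and $\lambda_J=J/(J+1)$ for both fields. For $\zeta=1/(1+s)$, the function $\zeta(1-\zeta)^j$ is the Laplace transform of $e^{-v}L_j(v)$. Since $(1-\zeta)^K=1-\sum_{j<K}\zeta(1-\zeta)^j$, the two spectra at transmittance $t$ differ by a mass $at^K$ at $v=0$ and by a density $-at^Ke^{-v}\sum_{j<K}L_j(v)$. The coherent spectrum has mass $e^{-t}$ at $v=0$ and density at least $te^{-t}e^{-v}$. The $\chi^2$ divergence per shot is therefore at most
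\begin{equation}
 a^2t^{2K}e^t(1+K/t)\le e(K+1)a^2=\frac{1}{12N}\ .
\end{equation}
Over $3N$ shots it is at most $e^{1/4}-1$, and the total variation distance is at most $\frac12(e^{1/4}-1)^{1/2}<1/3$. Any test between the fields thus fails with probability above $1/3$ for one of them. On the other hand, $\|P_{\lambda_J}-P^*_{\lambda_J}\|=a(2\lambda_J)^K$, with $K\sim\ln N/(2\ln\ln N)$ and $2\lambda_J\ge4/3$ for $J\ge2$. An estimate within less than half this distance would identify the field. So, for $J\ge2$ and large $N$, \emph{every} estimator $\check P$ has, for one of the two fields and with probability above $1/3$,
\begin{equation}
 \|\check P-P_{\lambda_J}\|\ge\frac{1}{\sqrt N}\exp\left(\frac{C'\ln N}{\ln\ln N}\right),\qquad C'>0\ .\label{eq:lower}
\end{equation}
For this detector, perfect calibration and any number of filters could improve only the constant in Eq.~(\ref{eq:upper}).

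Thermal light lies outside the first class, and the series truncated in Eq.~(\ref{eq:est}) may diverge. We now treat any field with a finite exponential moment by Euler summation. Choose $b>1$ below the radius of convergence of $G$, which is $1+\mu/\bar m$ for multimode thermal light. Put $\beta=b^{-2}$ and $\omega=(\zeta-1)/(1-\beta\zeta)$. Substituting $\zeta-1=(1-\beta)\omega/(1+\beta\omega)$ in Eq.~(\ref{eq:Plambda}) gives
\begin{equation}
 G_\lambda=1+\sum_{j\ge1}d_j\omega^j\ ,\qquad
 d_j=\sum_{k=1}^j\binom{j-1}{k-1}(1-\beta)^k(-\beta)^{j-k}\,g^{(k)}\frac{\lambda^k}{k!}\ .\label{eq:euler}
\end{equation}
We now define $\hat P_\lambda$ by keeping the terms $j\le K$, inserting $\hat g^{(k)}$ and expanding in powers of $\zeta$.

By Eq.~(\ref{eq:Plambda}) there is a $\Lambda>\bar m$ such that $G_\lambda$ and $\partial_\lambda G_\lambda$ are analytic and uniformly bounded for $|\zeta|\le b$ and $0\le\lambda\le\Lambda$. Cauchy's estimate again gives $\|P_\lambda-P_{\lambda'}\|\le C|\lambda-\lambda'|$. The map $\zeta\to\omega$ sends $|\zeta|\le b$ one-to-one onto $|\omega|\le b$, so $|d_j|\le Cb^{-j}$. On the circle $|\zeta|=\sqrt b$ we have $|\omega|\le\theta b$ with $\theta<1$. The discarded terms thus contribute at most $C\theta^Kb^{-m/2}$ to $P_\lambda(m)$, and at most $C\theta^K$ to the norm.

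For the retained terms, the moduli of the coefficients of $g^{(k)}\lambda^k/k!$ in $d_j$ add up to $1-\beta$, and $\|\omega^j\|\le\|\omega\|^j=2^j$. By Eq.~(\ref{eq:stab}) their error is at most $C\varepsilon R_1^K$, with $R_1=2\max(1,\Lambda R)$. For $K=\lceil k_0\ln N\rceil$ with any $0<k_0<1/(2\ln R_1)$ we conclude that
\begin{equation}
 \|\hat P_{\hat\lambda_J}-P_{\lambda_J}\|\le\frac{C}{\sqrt p}\,N^{-\rho}\ ,\qquad
 \rho=\min\Big(\frac12-k_0\ln R_1,\ k_0\ln\frac1\theta\Big)>0\ .\label{eq:thermal}
\end{equation}
We do not claim that this exponent is optimal.

We next turn to $P_{el}$ itself. The estimates above are uniform in $\lambda$. Equations~(\ref{eq:upper}) and (\ref{eq:thermal}) therefore hold for $P_{el}$ whenever $\bar m$ is available with error $C\varepsilon$. This is the case if $F_x$ is known, as it is in Ref.~\cite{bondani}, since $\bar m=F_x\lambda_1$.

With no such information, we estimate $\bar m$ by the maximum in Eq.~(\ref{eq:ladder}), using $\hat\nu_k$, $J=\lceil\sqrt{\ln N}\,\rceil$ and the constraints $|a_i|\le J$ in a fixed voltage unit. With the exact $\nu_k$ this constrained maximum tends to $\bar m$, because every polynomial is eventually admitted. By Eq.~(\ref{eq:stab}), inserting $\hat\nu_k$ changes it by at most $C\varepsilon J^4(2J)!R^{2J}$, which tends to zero. Using this estimate for $\lambda$, we find that \emph{$\|\hat P-P_{el}\|\to0$ in probability, with no calibration at all}.

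This last convergence cannot be uniform over all responses. Compare coherent light of mean $\bar m$ and response $x$ with coherent light of mean $2\bar m$ and a response equal to $x$ or to a small constant $x_0$, each with probability $1/2$. The second output is the first plus $x_0$ times an independent Poissonian variable. If the noise has a density, the two spectra approach each other in total variation as $x_0\to0$, so no fixed $N$ separates them for all $x_0$. This is why our rates are stated for $P_{\lambda_J}$.

Finally we consider the mesoscopic regime, where the constants above can be very large. Let the field consist of $\mu$ independent modes with the same fixed statistics, so that $\bar m$ is proportional to $\mu$. Neither $\mu$ nor the statistics is known. We take a non-constant $x$ and fix $K\ge2$. In the rest of this Section the constants may depend on $K$ but not on $\mu$.

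The distribution $P_{\lambda_1}$ has cumulants $c_k=\sum_{j=1}^k S_{k,j}\gamma_j\lambda_1^j$, where $S_{k,j}$ are the Stirling numbers of the second kind. It describes a sum of $\mu$ independent, identically distributed integer variables with finite moments. Each takes the values 0 and 1 with positive probability, because $\lambda_1<\bar m$. For such sums the local Edgeworth theorem (Theorem 22.1 of Ref.~\cite{rao}) gives $\|E_K-P_{\lambda_1}\|\le C\mu^{-(K-1)/2}$, where
\begin{equation}
 E_K(m)=\frac{e^{-y^2/2}}{\sqrt{2\pi c_2}}\sum_{l_3,\dots,l_K}\mathrm{He}_{3l_3+\dots+Kl_K}(y)
 \prod_{k=3}^K\frac{1}{l_k!}\left(\frac{c_k}{k!\,c_2^{k/2}}\right)^{l_k},\qquad y=\frac{m-c_1}{\sqrt{c_2}}\ .\label{eq:edge}
\end{equation}
Here $\mathrm{He}_n$ are the Hermite polynomials, and the sum runs over integers $l_k\ge0$ with $\sum_k(k-2)l_k\le K-2$. Our estimate $\hat E_K$ is Eq.~(\ref{eq:edge}) evaluated at $\hat c_k$.

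The variable $(v-\langle v\rangle)/\sqrt\mu$ has moments bounded in $\mu$. Chebyshev's inequality, applied to its first $K$ sample moments in the three runs, gives $|\hat\kappa_k-\kappa_k|\le C\varepsilon\mu^{k/2}$ for $k\le K$. The recursion (\ref{eq:rec}) keeps its form in the variables $\kappa_k/\mu$, $\nu_k/\mu$ and $\mu^{k-1}\gamma_k$, whose true values do not depend on $\mu$. The errors on $\nu_1/\mu$ and $\tau$ are at most $C\varepsilon$. For $i\ge2$, $\hat\kappa_i/\mu$ has modulus at most $C\mu^{i/2-1}$ and error at most $C\varepsilon\mu^{i/2-1}$.

Assign the weight $i-1$ to $\kappa_i$, $\nu_i$ and $\gamma_i$. Then $B_{k,j}$ has weight $k-j$, and every term of Eq.~(\ref{eq:cumul}) has weight $k-1$. By induction, for $k\ge2$, both $\gamma_k$ and $\nu_k$ are sums of monomials $\kappa_{i_1}\cdots\kappa_{i_l}$ of weight $k-1$, with $l\ge1$, all indices at least 2, and coefficients smooth in $\nu_1$ and $\tau$. In the scaled variables each monomial has error at most $C\varepsilon\mu^{(k-1-l)/2}\le C\varepsilon\mu^{k/2-1}$. In particular $\lambda_1/\mu$ has error at most $C\varepsilon$. It follows that
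\begin{equation}
 |\hat c_1-c_1|\le C\varepsilon\mu\ ,\qquad|\hat c_k-c_k|\le C\varepsilon\mu^{k/2}\quad(2\le k\le K)\ .
\end{equation}
As $c_2$ is proportional to $\mu$, the center of Eq.~(\ref{eq:edge}) is displaced by at most $C\varepsilon\sqrt\mu$ standard deviations, while $\ln c_2$ and $c_k/c_2^{k/2}$ ($k\ge3$) change by at most $C\varepsilon$. The derivative of $E_K(m)$ with respect to each of these parameters is $c_2^{-1/2}e^{-y^2/2}$ times a polynomial in $y$ with bounded coefficients, and thus has bounded norm. We obtain
\begin{equation}
 \|\hat E_K-P_{\lambda_1}\|\le C\left(\sqrt{\frac{\bar m}{pN}}+\bar m^{-(K-1)/2}\right).\label{eq:meso}
\end{equation}
A given statistical accuracy is thus reached with a number of shots proportional to $\bar m$, and the systematic error can be made of any order in $\bar m^{-1/2}$. By comparison, Eq.~(\ref{eq:bias}) shows that rescaling the voltages leaves an error of order $\bar m^{-1/2}$ in the skewness, however large $N$ is.

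\section{Conclusions}

We have shown that self-consistent characterization needs neither a narrow single-photoelectron response nor a model of it. Two illuminated spectra, the smallest possible number, and a dark spectrum determine the photoelectron statistics, the detector response and the filter transmittance. The Fano-factor method is the lowest order of an exact recursion. We have bounded the errors of this recursion at all orders and obtained convergence rates for the count distribution, with a lower bound of the same form for the class containing coherent and Fock states.

The quantum efficiency itself remains undetermined, since a loss in the detector cannot be told from a loss in the beam. Saturation and gain fluctuations common to all the photoelectrons of a shot lie outside Eq.~(\ref{eq:model}). The constants in our bounds have not been optimized, and a test on recorded spectra is needed to establish the number of shots required in practice.

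\end{document}
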